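# Recursive majority beyond 9/4, and the exactness of its diffusion approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $r_h$ be the least expected number of leaves that must be read to evaluate a ternary majority tree of height $h$ on uniformly random input, and let $\gamma=\lim r_h^{1/h}$. Jacka, Warren and Windridge introduced a diffusion model in the hope of improving the lower bound $\gamma\ge 9/4$. We prove that $\gamma>9/4$. We also prove that the diffusion model on the whole tree has growth rate exactly $\gamma$, that $r_h=\gamma^h h^{O(1)}$, and hence that $\gamma$ is computable. Finally, we prove their conjecture that running the median stochastically minimizes the decision time for any number of diffusions and any voting threshold.

## 1. Introduction

Put independent uniform signs on the $3^h$ leaves of a complete ternary tree, and give each internal node the majority value of its children. Let $f_h$ be the value of the root. Let $r_h$ be the least expected number of leaves read by a decision tree that determines $f_h$. Since $r_{h+k}\le r_hr_k$,
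$$\gamma=\lim_h r_h^{1/h}=\inf_h r_h^{1/h}.$$

### Previous results

Peres, Schramm, Sheffield and Wilson [PSSW] discussed this problem in connection with random-turn games. The O'Donnell–Servedio inequality [OS] gives $\gamma\ge9/4$. To my knowledge this has remained the best lower bound; see [KS, Example 4.2] for a recent account.

Jacka, Warren and Windridge [JWW] report the numerical upper bound $2.471$. Seeking a better lower bound, they replaced bits by diffusions and solved the resulting control problem for a single majority of three. They noted that their results shed no light on $\gamma$, and they conjectured the solution for any number of diffusions. Gross [G] studied such fractional algorithms for general Boolean functions.

For worst-case inputs, the randomized growth rate lies between $2.59$ and $2.65$ [GJ, MNS]. These lower bounds do not apply to uniform inputs. Pednekar and Podder [PP] recently proved that worst-case randomized query complexity is multiplicative under composition up to logarithmic factors. Their proof uses a hard input distribution supplied by a minimax theorem.

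### New results

**Theorem 1.** $\gamma\ge \frac94\exp(10^{-7})>\frac94$.

Thus the O'Donnell–Servedio bound misses $r_h$ by a factor exponential in $h$.

Next we define the continuous problem. Extend $f_h$ multilinearly to $[-1,1]^{3^h}$. A *diffusive strategy* is a continuous martingale $X$ in this cube with $X_0=0$ and $\langle X_i,X_j\rangle=0$ for $i\ne j$. Put
$$q_h=\inf_X\frac{\mathbb E|X_\infty|^2}{\mathbb E f_h(X_\infty)^2},$$
where $|\cdot|$ is the Euclidean norm and the denominator is required to be positive.

In the model of [JWW], each leaf is a Brownian motion started at $0$ and absorbed at $\pm1$, and time is allocated adaptively among the leaves. When stopped, this is a diffusive strategy, and $\mathbb E|X_\infty|^2$ is the expected time used. Let $d_h$ be the least expected time needed to determine the root in that model. Running one leaf to absorption takes expected time $1$, so $q_h\le d_h\le r_h$.

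**Theorem 2.** There is an absolute constant $C$ such that, for all $h\ge1$,
$$q_h\le\gamma^h\le r_h\le Ch^Cq_h .$$

This has three consequences.

* We have $d_h^{1/h}\to\gamma$. Moreover, the numbers $q_h^{1/h}$ are lower bounds for $\gamma$ that converge to $\gamma$.
* We have $\gamma=r_h^{1/h}+O(\log h/h)$. Each $r_h$ can be found by finite search, so $\gamma$ is a computable real number.
* An algorithm that guesses $f_h$ with probability $(1+\delta)/2$ reads at least $\delta^2\gamma^h/(Ch^C)$ leaves on average.

Finally, let $X_1,\dots,X_n$ be independent regular diffusions on $[0,1]$, absorbed at the endpoints. As in [JWW], they solve a common stochastic differential equation with continuous positive diffusion coefficient. Their starting points are arbitrary.

An *allocation* is a coordinatewise nondecreasing path $C$ in $[0,\infty)^n$ with $\sum_iC_i(t)=t$. A *strategy* is a random allocation such that $\{C(t)\le z\}\in\mathcal F(z)$ for all $t$ and $z$. Here $\mathcal F(z)$ is the information in the paths $X_i|_{[0,z_i]}$, with the usual augmentation.

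Fix $1\le k\le n$, and write $\operatorname{med}(x)$ for the $k$th largest coordinate of $x$. Put $X^C_i(t)=X_i(C_i(t))$ and
$$\tau^C=\inf\{t:\operatorname{med}X^C(t)\in\{0,1\}\}.$$
This is the time at which we learn whether at least $k$ diffusions end at $1$. We say that $C$ *runs the median* if, up to time $\tau^C$, each measure $dC_i$ is carried by $\{t:X_i^C(t)=\operatorname{med}X^C(t)\}$.

**Theorem 3.** There is a strategy $C^*$ that runs the median, and it is almost surely unique up to its decision time. For every strategy $C$ and every $t\ge0$,
$$\mathbb P(\tau^{C^*}>t)\le\mathbb P(\tau^C>t).$$

The case $n=3$, $k=2$ is the main theorem of [JWW]. The general case proves both the majority and the veto conjectures in their Section 6.

We do not determine the numerical value of $\gamma$. The gain in Theorem 1 is small and has not been optimized, and the computation furnished by Theorem 2 is not practical.

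## 2. Pivotal leaves

The multilinear extension of majority is $M(x,y,z)=\frac12(x+y+z-xyz)$. On $[-1,1]^3$ it is odd and nondecreasing in each variable, so
$$|M(x,y,z)|\le\tfrac12(|x|+|y|+|z|)\le(x^2+y^2+z^2)^{1/2}.\tag{1}$$

Record a partially read input as a *state* $x\in\{-1,0,1\}^{3^h}$, where $0$ means unread. For a node $w$, let $x_w$ be the conditional mean of its value. These means are computed by applying $M$ up the tree. Write $m=f_h(x)$ for the mean at the root.

If $w$ has siblings $w',w''$, put $\alpha_w=(1-x_{w'}x_{w''})/2$. Let $a_w$ be the product of the $\alpha$'s along the path from $w$ to the root. Then $a_w=\partial m/\partial x_w$. It is also the conditional probability that $w$ is *pivotal*, meaning that flipping its value flips the root. It is multilinear in the leaves and does not depend on the leaves below $w$. Define
$$\pi=(2/3)^h\sum_{i\text{ unread}}a_i .$$
Initially $\pi=1$ and $m=0$.

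**Lemma 4.** In every state, $\pi\le\sqrt{1-m^2}$.

*Proof.* This is clear for $h=0$. In general $\pi=\frac23\sum_{i=1}^3\alpha_i\pi_i$, where the sum is over the children of the root and $\pi_i$ is computed in the subtree of child $i$. By induction and Cauchy–Schwarz, it suffices to prove that
$$\Delta:=9(1-M^2)-4\Big(\sum\alpha_i\Big)\Big(\sum\alpha_i(1-x_i^2)\Big)\ge0$$
for all $(x_1,x_2,x_3)=(x,y,z)\in[-1,1]^3$. With $s=x+y+z$, $e=xy+yz+zx$ and $p=xyz$,
$$\Delta=9-\tfrac94(s-p)^2-(3-e)(3+e-s^2+sp).$$
This is strictly concave in $p$. If $x,y,z$ are distinct and lie in $(-1,1)$, then $p$ can be perturbed in both directions with $s$ and $e$ fixed. So at a minimum of $\Delta$, either some coordinate is $\pm1$ or two coordinates agree. By symmetry there are two cases.

If $x=1$, put $u=(1+y)/2$ and $v=(1+z)/2$. Then
$$\Delta=4(1-u)(1-v)\big[(u+v)(1+8uv)-9uv\big].$$
This is nonnegative, since $(u+v)(1+8uv)\ge8\sqrt2\,uv$.

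If $y=x$, put $w=xz$. Then
$$\Delta=(1-x^2)\big[3x^2+3w+\tfrac34z^2-2w(x^2+z^2)-\tfrac{11}4w^2\big].$$
For $w\le0$, the first three terms in the bracket sum to $3(x+z/2)^2$, and $-2w(x^2+z^2)\ge4w^2$. For $w>0$, use $2wx^2\le2x^2$, $2wz^2\le2w$ and $\frac{11}4w^2\le x^2+w+\frac34z^2$. ∎

We need to allow an algorithm to receive outside information. A *run* of height $h$ consists of a random input and a filtration $(\mathcal F_t)_{0\le t\le T}$ on a finite probability space, with $\mathcal F_0$ trivial, such that:

* Each step $t\to t+1$ either *reads* an unread leaf $i_t$ or is *idle*. This choice is $\mathcal F_t$-measurable. An idle step reads no leaf, but may reveal other information.
* Given $\mathcal F_t$, the leaves already read are known, and the others are independent and uniform.

The run is *complete* if every leaf is eventually read. Put $b_t=a_{i_t}$ at a reading step and $b_t=0$ at an idle step. Set
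$$\mu_t=(2/3)^hb_t,\qquad u_t=(3/2)^hb_t,$$
so that $\mu_tu_t=b_t^2$. By multilinearity,
$$m_t,\qquad m_t^2-\sum_{s<t}b_s^2,\qquad \pi_t+\sum_{s<t}\mu_s$$
are martingales. In particular, a complete run satisfies
$$\mathbb E\sum_t\mu_t=\mathbb E\sum_t b_t^2=1.\tag{2}$$

**Lemma 5.** For every run and every stopping time $\sigma$,
$$\mathbb E m_\sigma^2\le2\,\mathbb E\sum_{t<\sigma}\mu_t.\tag{3}$$
If $D$ is a nonnegative supermartingale that does not change at reading steps, then
$$\mathbb E\sum_tD_tb_t^2\le2\,\mathbb E\sum_tD_t\mu_t.\tag{4}$$

*Proof.* Let $Z=2(1-\pi)-m^2$. Then $Z_0=0$, and $Z\ge0$ by Lemma 4. Optional stopping gives (3).

The conditional mean increment of $DZ$ is $D_t(2\mu_t-b_t^2)$ at a reading step, and it is nonpositive at an idle step. Since $D_TZ_T\ge0$, summing gives (4). ∎

## 3. Proof of Theorem 1

The bound $(9/4)^h$ follows from (2) by Cauchy–Schwarz. Equality would require every nonzero $u_t$ to equal $1$. We measure how far $u_t$ is from constant, even after multiplication by a favourable outside process.

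A *weight* for a complete run is a positive submartingale $A$ that does not change at reading steps. Define
$$\Theta(A)=\mathbb E\sum_t\mu_t\log(A_tu_t)-\mathbb E\sum_tA_tb_t^2+1,$$
omitting terms with $b_t=0$. Let $\Theta_h$ be the supremum over all complete runs of height $h$ and all weights. Put
$$\psi(y)=y-1-\log y\ge0.$$
By (2), $\Theta(A)=-\mathbb E\sum_t\mu_t\psi(A_tu_t)$, so $\Theta_h\le0$.

Take an optimal decision tree and complete it by reading the remaining leaves. These extra steps have $b_t=0$. Take $A=1$. Jensen's inequality for the probability measure $\mathbb E\sum_t\mu_t(\cdot)$ gives
$$(4/9)^hr_h\ \ge\ \mathbb E\sum_{t:\,b_t>0}\frac{\mu_t}{u_t}\ \ge\ \exp\Big(-\mathbb E\sum_t\mu_t\log u_t\Big)\ \ge\ e^{-\Theta_h}.$$
It therefore suffices to prove
$$\Theta_{h+5}\le\Theta_h-5\cdot10^{-7}.\tag{5}$$

The idea is that, seen from a pivotal subtree, the rest of the tree acts as a weight. This lets us pass to subtrees with no loss. The weights that arise in this way start too low, and raising them produces a definite gain.

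### Removing overshoots

Given a level $c$, we can arrange that $A$ never jumps from below $c$ to above $c$, without changing $\Theta(A)$.

Condition on an atom of $\mathcal F_t$ on which $A_t<c$ and $\mathbb P(A_{t+1}>c)>0$. The next step is idle, and we split it into two idle steps.

* If $\mathbb EA_{t+1}\ge c$, the first step simply raises $A$ to $c$.
* Otherwise, let $H$ be the union of $\{A_{t+1}>c\}$ and an independent event, whose probability is chosen so that $\mathbb E[A_{t+1}\mid H]=c$. The first step reveals whether $H$ occurs. On $H$ it sets $A=c$, and off $H$ it carries out the original step.

The second step completes the original step. The result is again a run with a weight, and the values at reading steps are unchanged.

### Low weights are suboptimal

**Lemma 6.** Let $A$ be a weight for a complete run of height $h$, and let $0<s<1/2$. Suppose that $\sigma$ is a stopping time with $A_t\le s$ for $t<\sigma$ and $A_\sigma\le1/2$. Then
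$$\Theta(A)\le\Theta_h-\psi(2s)\,\mathbb E\sum_{t<\sigma}\mu_t.$$

*Proof.* Remove overshoots of the level $1/2$. This affects no step before $\sigma$. Let $\tau\ge\sigma$ be the first time that $A=1/2$, or the final time if there is none. Put
$$D_t=\tfrac12-A_{t\wedge\tau},\qquad \tilde A=A+D.$$
Then $D$ is a nonnegative supermartingale that does not change at reading steps. The process $\tilde A$ equals $1/2$ up to $\tau$ and equals $A$ afterwards, so it is a weight. By (4),
$$\Theta(\tilde A)-\Theta(A)=\mathbb E\sum_{t<\tau}\Big(\mu_t\log\frac1{2A_t}-D_tb_t^2\Big)\ge\mathbb E\sum_{t<\tau}\mu_t\,\psi(2A_t).$$
The claim follows because $\Theta(\tilde A)\le\Theta_h$, and $\psi$ is nonnegative and decreasing on $(0,1]$. ∎

### Passing to subtrees

Take a complete run of height $h+5$ with a weight $A$. Among the constant multiples of $A$, the largest value of $\Theta$ is attained when $\mathbb E\sum A_tb_t^2=1$. So we may assume this normalization.

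The process $A_t(1-m_t^2)+\sum_{s<t}A_sb_s^2$ is a submartingale. Hence, for every stopping time $\sigma$,
$$\mathbb E\big[A_\sigma(1-m_\sigma^2)\big]\le1.\tag{6}$$
In particular $A_0\le1$. Remove overshoots of the level $5/4$.

For a node $w$ at depth $5$, let $\mathbb P^w$ be $\mathbb P$ conditioned on $w$ being pivotal. Its density on $\mathcal F_t$ is $2^5a_w(t)$. Regard every step that does not read a leaf below $w$ as idle. This gives a complete run of height $h$, both under $\mathbb P$ and under $\mathbb P^w$, because the pivotality of $w$ depends only on leaves outside its subtree. Denote the quantities of this run by $b^w,\mu^w,u^w$.

We claim that
$$A^w_t=(3/2)^5a_w(t)A_t$$
is a weight under $\mathbb P^w$. It is positive $\mathbb P^w$-almost surely, and there are three kinds of step to check.

* Reading a leaf below $w$ changes neither $a_w$ nor $A$.
* Reading another leaf does not change $A$, and
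$$\mathbb E^w[a_w(t+1)\mid\mathcal F_t]=\frac{\mathbb E[a_w(t+1)^2\mid\mathcal F_t]}{a_w(t)}\ge a_w(t).$$
* An originally idle step does not change $a_w$, so it has the same conditional law under $\mathbb P^w$ as under $\mathbb P$.

When a leaf below $w$ is read, $b_t=a_w(t)b^w_t$. Therefore $\mu_t=3^{-5}\cdot2^5a_w(t)\,\mu_t^w$ and $A_tu_t=A^w_tu^w_t$. This gives the exact identity
$$\Theta(A)=3^{-5}\sum_w\Theta(A^w),\tag{7}$$
where $\Theta(A^w)$ is computed under $\mathbb P^w$.

### The subtree weights start low

Let $\sigma$ be the first time that either

1. $A_t=5/4$, or
2. some node $v$ of depth at most $5$ has $|x_v|>1/5$.

This time exists because the run is complete. The two alternatives cannot first occur together, since the first happens at an idle step and the second at a reading step.

In the first case $A_\sigma(1-m_\sigma^2)\ge\frac54\cdot\frac{24}{25}=\frac65$. By (6), the second case therefore has probability at least $1/6$. In the second case, repeated use of (1) gives $\sum_wx_w(\sigma)^2>1/25$, where the sum is over depth $5$. Thus
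$$\sum_w\mathbb E\,x_w(\sigma)^2\ge\frac1{150}.\tag{8}$$

Before $\sigma$, each of the five factors of $a_w$ lies in $[12/25,13/25]$. So
$$A_t^w\le\tfrac54(39/50)^5<0.361\qquad(t<\sigma).$$
A single step changes at most one of these factors, and it does so through only one of the two siblings. At time $\sigma$ that factor is therefore at most $3/5$. Hence $A_\sigma^w<0.361\cdot\frac{15}{13}<\frac12$, and Lemma 6 applies to every $A^w$ with $s=0.361$.

Now apply (3) in each subtree under $\mathbb P$, and then use (8):
$$3^{-5}\sum_w\mathbb E^w\sum_{t<\sigma}\mu_t^w=(2/3)^5\sum_w\mathbb E\sum_{t<\sigma}a_w(t)\mu_t^w\ge\frac{(8/25)^5}{300}>1.1\cdot10^{-5}.$$
Since $\psi(0.722)>0.047$, identity (7) and Lemma 6 give $\Theta(A)\le\Theta_h-5\cdot10^{-7}$. This proves (5), and with it Theorem 1. ∎

## 4. Proof of Theorem 2

In this section $C$ and $c$ denote positive absolute constants. Consider decision trees that read at least one leaf but may stop at any point. Let $N$ be the number of leaves read and $m$ the final mean of the root. Define
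$$Q_h=\min\frac{\mathbb EN}{\mathbb Em^2}.$$

Given a diffusive strategy of height $h+k$, apply $f_h$ to each subtree at depth $k$. By Itô's formula, the resulting processes form a diffusive strategy of height $k$. Hence
$$q_{h+k}\ge q_kq_h,\qquad Q_{h+k}\ge q_kQ_h.\tag{9}$$
For the second inequality, note that a decision tree restricts to a decision tree on a subtree once all other leaves are fixed. Also, each read can be implemented by running a Brownian motion to absorption.

It follows that $q_h^j\le q_{hj}\le r_{hj}$ for every $j$, and so $q_h\le\gamma^h\le r_h$. Theorem 2 now follows from two propositions.

**Proposition 7.** $Q_h\le Chq_h$.

**Proposition 8.** $r_h\le Ch^CQ_h$.

### 4.1. Proof of Proposition 7

The method is due to Pednekar and Podder [PP]: smooth the Bellman equation by a log-sum-exp, and bound the curvature of the solution. We give a self-contained version for product measures.

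Put $n=3^h$, $\beta=14\log n$ and $L=\frac14Q_hf_h^2$. Let $T_j$ denote linear interpolation in coordinate $j$:
$$T_jF(x)=\tfrac{1+x_j}2F(x^{j\to1})+\tfrac{1-x_j}2F(x^{j\to-1}).$$
Starting from $x\in[-1,1]^n$, let reading coordinate $j$ replace $x_j$ by an independent sign with mean $x_j$. Let $R(x)$ be the maximum of $\mathbb E[L(\text{final point})-N/2]$ over all decision trees, including the empty one. Then $R\ge L$ and $R\ge T_jR-\frac12$.

**Claim.** There is a smooth function $V$ on the cube such that
$$L\le V\le R+n^{-6},\qquad V\le T_iV\le V+1,\qquad \partial_i^2V\le56\beta\ \text{ when }|x_i|\le\tfrac12 .$$

*Proof.* Let $U_0$ be a large constant, and define
$$U_{\ell+1}=\log\Big(e^{\beta L}+\sum_je^{T_jU_\ell-\beta}\Big).$$
These functions are smooth and convex in each coordinate. They decrease with $\ell$, because $U_1\le U_0$. Consequently
$$U_\ell\le T_iU_\ell\le U_\ell+\beta.\tag{10}$$
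If $U_\ell\le\beta R+\log K$, then $U_{\ell+1}\le\beta R+\log(1+n^{-6}K)$. So for large $\ell$ the function $V=U_\ell/\beta$ has the first two properties.

For the third, fix $x$ with $|x_i|\le1/2$, and restrict all functions to the segment $x+te_i$, $|t|\le1/2$. For a smooth convex function $u(t)$, put
$$S(u)=u(\tfrac12)+u(-\tfrac12)-2u(0),\qquad G(u)=u'(0)-u(\tfrac12)+u(-\tfrac12).$$
Convexity gives $|G|\le S$. For a restriction of $U_\ell$, (10) gives $S\le2\beta$. It therefore suffices to prove, by induction on $\ell$ and for all such $x$, that
$$u''(0)+2G(u)^2\le28\beta S(u).\tag{11}$$

Inequality (11) holds for convex polynomials of degree at most two, and it is preserved by averaging. So in the inductive step we have $u=\log\sum_ae^{u_a}$, where each $u_a$ is convex and satisfies (11). Write $S_a,G_a$ for $S(u_a),G(u_a)$. Let $\mathsf E$ denote averaging over $a$ with weights $e^{u_a(0)-u(0)}$. Put
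$$\xi_a^\pm=u_a(\pm\tfrac12)-u_a(0)-u(\pm\tfrac12)+u(0),\qquad\eta_a=\xi_a^+-\xi_a^-.$$
Then
$$\mathsf Ee^{\xi^\pm}=1,\qquad \xi_a^++\xi_a^-=S_a-S\ge-2\beta,\qquad u_a'(0)-u'(0)=G_a-G+\eta_a.$$
With $J=S-\mathsf ES_a$, it follows that
$$J=\mathsf E\big[\psi(e^{\xi^+})+\psi(e^{\xi^-})\big],\qquad|G-\mathsf EG_a|=|\mathsf E\eta|\le J.$$

Next we check that $\eta^2\le10\beta\,[\psi(e^{\xi^+})+\psi(e^{\xi^-})]$. If both $\xi^\pm\ge-4\beta$, this follows from the elementary bound $\xi^2\le(2+4\beta)\psi(e^\xi)$, valid for $\xi\ge-4\beta$. If instead, say, $\xi^+<-4\beta$, then $\xi^-\ge|\xi^+|/2$, and so $\eta^2\le9(\xi^-)^2\le18\psi(e^{\xi^-})$. Thus $\mathsf E\eta^2\le10\beta J$.

Finally, $u''(0)=\mathsf Eu_a''(0)+\operatorname{Var}u_a'(0)$, and $\operatorname{Var}u_a'(0)\le2\operatorname{Var}G_a+2\mathsf E\eta^2$. Hence
$$\begin{aligned}u''(0)+2G^2&\le\mathsf E[u_a''(0)+2G_a^2]+2\big(G^2-(\mathsf EG_a)^2\big)+2\mathsf E\eta^2\\&\le28\beta\,\mathsf ES_a+8\beta J+20\beta J=28\beta S.\end{aligned}$$
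This proves the Claim. ∎

To remove the additive error $n^{-6}$, we use two facts about the ball $|x|\le n^{-3}$.

First, $R=L$ on this ball. At $x=0$, every nonempty tree has $\mathbb E[L-N/2]\le-1/4$, by the definition of $Q_h$. Since $Q_h\le n$, each partial derivative of this expectation in $x$ has absolute value at most $n$. The expectation therefore stays negative on the ball.

Second, $\frac14Q_h(\partial_if_h)^2\le1$ on this ball. Indeed, the tree that reads only leaf $i$ shows that $Q_h\,\partial_if_h(0)^2\le1$, and $|\partial_if_h(x)-\partial_if_h(0)|\le\|x\|_1$.

Now let $X$ be a diffusive strategy, and let $\sigma\le\infty$ be the first time that $|X|=n^{-3}$. By the second fact and optional stopping,
$$\mathbb EL(X_\sigma)\le\mathbb E|X_\infty|^2,\qquad\mathbb P(\sigma<\infty)\le n^6\,\mathbb E|X_\infty|^2.$$
Let $H_t$ be the set of coordinates that have hit $\pm1/2$ by time $t$. Then $\mathbb E\,\#H_\infty\le4\,\mathbb E|X_\infty|^2$. By the Claim and Itô's formula,
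$$\Big(\prod_{j\in H_t}T_j\Big)V(X_t)-28\beta|X_t|^2-\#H_t$$
is a bounded supermartingale. Its first term is always at least $L(X_t)$. On $\{\sigma<\infty\}$, that term is at most $L(X_\sigma)+n^{-6}$ at time $\sigma$, by the first fact. Comparing times $\sigma$ and $\infty$ gives
$$\tfrac14Q_h\,\mathbb Ef_h(X_\infty)^2=\mathbb EL(X_\infty)\le(28\beta+6)\,\mathbb E|X_\infty|^2.$$
Since $\beta=O(h)$, Proposition 7 follows. ∎

We record one consequence. By (3) and Cauchy–Schwarz, every decision tree satisfies
$$\tfrac12\mathbb Em^2\le(2/3)^h(\mathbb EN\cdot\mathbb Em^2)^{1/2}.$$
So $Q_h\ge\frac14(9/4)^h$, and Proposition 7 gives
$$q_h\ge c\,h^{-1}(9/4)^h.\tag{12}$$

### 4.2. Proof of Proposition 8

We must rule out algorithms that are very efficient because they usually give up, or because they learn very little. Let $B_j\le3^j$ be the least depth of a decision tree that guesses $f_j$ with error probability at most $1/20$.

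**Lemma 9.** $r_{j+1}\le3B_j+2.1\,r_j$.

*Proof.* We guess and then certify, as in [AB]. In each of the three subtrees, multiply all the leaves by one independent uniform sign. Apply the guessing tree, and later the optimal exact tree, to these modified inputs. Multiply their outputs by the same sign. The three guesses are then independent of the modified inputs, while the modified inputs determine both the costs and the correctness of the guesses.

Make all three guesses, and evaluate exactly two children whose guesses agree. The third child is needed only if one of those two guesses was wrong. This has probability at most $1/10$ and is independent of the cost of evaluating the third child. ∎

The next lemma combines a direct product argument, in the spirit of [NRS], with the use of recursive majority to amplify hardness, as in [O].

**Lemma 10.** Suppose that a decision tree on $f_{j+\ell}$ has depth less than $B_j$. Then its final mean $m$ satisfies $\|m\|_p\le C(0.992)^\ell\sqrt p$ for every even $p\ge2$.

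*Proof.* We use a standard description of the convex order. The formula $U(s)=\int|y-s|\,\nu(dy)$ identifies laws $\nu$ on $[-1,1]$ of mean $\bar y$ with convex functions that equal $|s-\bar y|$ for $|s|\ge1$. The pointwise order of these functions is the convex order of the laws.

Let $x$ be a state of height $j$ with fewer than $B_j$ leaves read. Define
$$U_x(s)=\max\,\mathbb E|m-s|,$$
where the maximum is over continuations from $x$ that keep the total number of reads below $B_j$. This function corresponds to a law $\nu_x$ with mean $f_j(x)$. If one more read is allowed and leads to states $x^\pm$, then $U_x\ge\frac12(U_{x^+}+U_{x^-})$.

During the given algorithm, integrate $|f_\ell|^p$ against the product of the laws $\nu_x$ for the current states of the $3^\ell$ subtrees. Since $|f_\ell|^p$ is convex in each coordinate, this integral is a supermartingale, and it dominates $|m|^p$. Hence $\|m\|_p\le\|Y_\ell\|_p$. Here $Y_0$ has the law $\nu_0$ attached to the unread state, and
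$$Y_{\ell+1}=M(Y_\ell,Y_\ell',Y_\ell'')$$
with independent copies on the right.

These variables are symmetric. By the definition of $B_j$, we have $\mathbb EY_0^2\le\mathbb E|Y_0|\le0.9$. The second moment evolves by $s\mapsto(3s+s^3)/4$, so it tends to zero uniformly in $j$. Let $g$ be a standard Gaussian, and put
$$\kappa_\ell=\sup_{p\text{ even}}\|Y_\ell\|_p/\|g\|_p.$$
Since $|Y_\ell|\le1$ and $\|g\|_p\to\infty$, we have $\kappa_\ell\to0$ uniformly in $j$. As $\|g\|_p\le\sqrt p$, it remains to show that $\kappa_{\ell+1}\le0.992\,\kappa_\ell$ whenever $\kappa_\ell\le1/4$.

Put $v=\kappa_\ell\|g\|_p$. Expanding the $p$th power gives $\|Y_\ell+Y_\ell'+Y_\ell''\|_p\le\sqrt3\,v$.

If $p\le10$, then $\|g\|_p<2$, so $v\le1/2$ and
$$\|Y_{\ell+1}\|_p\le\tfrac12(\sqrt3\,v+v^3)\le0.992\,v.$$

If $p\ge12$, use (1) and the fact that three independent signs agree with probability $1/4$:
$$\|Y_{\ell+1}\|_p\le\tfrac12\big\||Y_\ell|+|Y_\ell'|+|Y_\ell''|\big\|_p\le\tfrac12\,4^{1/p}\sqrt3\,v\le0.992\,v.\qquad∎$$

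Apply Lemma 10 with $p=2h+2$, together with Markov's inequality. We obtain an absolute constant $C_1$ with the following property. If $h\ge2$, $\ell=\lceil C_1\log h\rceil$ and $j\le h-\ell$, then every tree on $f_h$ of depth less than $B_j$ satisfies
$$\mathbb P(|m|>1/3)\le3^{-h-1}.\tag{13}$$

We claim that, for such $j$,
$$\frac1{Q_{h+1}}\le\frac1{3Q_h}+\frac2{B_j}.\tag{14}$$

Take a tree on $f_{h+1}$ that makes $N\ge1$ reads. Let $\sigma$ be the earliest of three times: $N$, $B_j-1$, and the first time that a child $w$ of the root has $|x_w|>1/3$. Before $\sigma$, each child has $\alpha_w^2\le(5/9)^2<1/3$. So
$$\mathbb Em_\sigma^2\le\frac13\sum_w\mathbb E\,x_w(\sigma)^2\le\frac{\mathbb EN}{3Q_h}.$$
Applying (13) to each child, with the other leaves fixed, gives
$$\mathbb P(\sigma<N)\le\mathbb P(N\ge B_j)+3^{-h}\le\frac{2\,\mathbb EN}{B_j}.$$
Since $\mathbb Em_N^2\le\mathbb Em_\sigma^2+\mathbb P(\sigma<N)$, this proves (14).

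To finish, put $\theta_h=r_h/Q_h$, and recall that $r_{j+1}\le2.5\,r_j$ for all $j$. For large $h$ there are two cases.

*Case 1: some $j\in[h-7\ell,h-\ell]$ has $r_{j+1}\ge2.2\,r_j$.* Lemma 9 gives $B_j\ge r_j/30$. By (14),
$$\theta_{h+1}\le\theta_h+60\,(2.5)^{7\ell+1}=\theta_h+h^{O(1)}.$$

*Case 2: there is no such $j$.* Then $r_{h+1}\le(2.5)^\ell(2.2)^{6\ell+1}r_{h-7\ell}$. On the other hand, (9) and (12) give
$$Q_{h+1}\ge c\,\ell^{-1}(2.25)^{7\ell+1}Q_{h-7\ell}.$$
Since $2.5\cdot2.2^6<284<291<2.25^7$, we get $\theta_{h+1}\le\theta_{h-7\ell}$ for large $h$.

So $\max_{j\le h}\theta_j$ increases by at most $h^{O(1)}$ at each step. This proves Proposition 8, and with it Theorem 2. ∎

## 5. Proof of Theorem 3

We first prove pathwise uniqueness. We then prove optimality on a grid, where the interchange heuristic of [JWW, Section 2] becomes an exact coupling. Finally we refine the grid.

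We may assume that the initial median lies in $(0,1)$. Almost surely the absorption times $\zeta_i$ are finite, and no path is constant on an interval before absorption.

Call $y\in(0,1)$ an *extremal value* of a path if the path takes the value $y$ at a local maximum or minimum. We include one-sided extrema at time $0$. A path has countably many extremal values. A fixed $y$ is almost surely not one of them, because at its first visit to $y$ after any rational time the diffusion immediately takes values on both sides of $y$. By independence, almost surely:

**(E)** No two of the paths share an extremal value.

### Uniqueness

Fix paths with these properties, and let $C$ be an allocation that runs the median. Let $[I_t,S_t]$ be the range of the median up to time $t\le\tau^C$. By continuity:

**(R)** If $C_i(t)>0$, then $X_i([0,C_i(t)])\subseteq[I_t,S_t]$.

In particular, no absorbed coordinate is run before the decision, so $\tau^C\le\sum_i\zeta_i$. Let $C'$ be a second allocation that runs the median.

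*Step 1. For $t<\tau^C$, at least $k-1$ coordinates are at least $S_t$, and at least $n-k$ are at most $I_t$.*

When the median equalled $S_t$, at least $k$ coordinates were at least $S_t$. If one of them is now below $S_t$, then by (R) its path has $S_t$ as an extremal value. By (E), this can happen for at most one coordinate. The second assertion is symmetric.

*Step 2. Let $b\in(0,1)$ differ from the initial median and from every extremal value. If the median of $C$ first reaches $b$ at time $t$, then so does the median of $C'$, and $C(t)=C'(t)$.*

By symmetry, assume that $b$ exceeds the initial median. Put $I=I_t>0$. By Step 1, at time $t$ there is a set $W$ of exactly $k$ coordinates that are at least $b$, and all the others are at most $I$.

By (R), each path in $W$ either starts at or above $b$, or stays at or above $I$ until it first hits $b$. The allocation $C'$ cannot run these paths beyond that point before its own median reaches $b$. So its median stays at or above $I$ until it reaches $b$. It does reach $b$, at some time $t'$, because $\tau^{C'}<\infty$. Exchanging the roles of $C$ and $C'$ shows that the minimum of the median of $C'$ up to time $t'$ is exactly $I$.

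When the median of $C$ equalled $I$, some coordinate $i_0\in W$ was at $I$. So $I$ is an extremal value of $X_{i_0}$. By (E), no other path has $I$ or $b$ as an extremal value. Hence (R) and Step 1 force
$$C_i(t)=C_i'(t')=\inf\{s:X_i(s)\notin(I,b)\}\qquad(i\ne i_0).$$
Exactly $k-1$ of these coordinates are at least $b$, so coordinate $i_0$ is at least $b$ under both allocations. Since $b$ is not extremal, (R) shows that both have run $X_{i_0}$ exactly until it first hits $b$. Thus $C(t)=C'(t')$, and summing the coordinates gives $t=t'$.

*Step 3. The two allocations agree until the decision.*

Suppose they differ at some $t_1<\tau^C\wedge\tau^{C'}$. Let $t_0$ be their last time of agreement before $t_1$. By Step 2, the ranges of the two medians coincide and are constant on $[t_0,t_1]$. Call this range $[I,S]$, and let $y$ be the median at $t_0$.

For a short time after $t_0$, both allocations can run only coordinates that equal $y$ at time $t_0$. If $I<y<S$, there is only one such coordinate, by Step 1. If $y\in\{I,S\}$, then by (R) any such coordinate that is run has $y$ as an extremal value, so by (E) there is again only one. In both cases $C=C'$ slightly beyond $t_0$, a contradiction.

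### Optimality on a grid

Let $\mathcal G\subset[0,1]$ be a finite set containing $0$, $1$ and the starting points. A *move* runs one unabsorbed diffusion until it hits a neighbouring grid point. A *grid strategy* is a sequence of moves, each chosen using the paths observed so far. The *median rule* always moves a coordinate equal to the median.

Let $F(y,t)$ be the probability that the median rule, started at $y\in\mathcal G^n$, decides within time $t$. This does not depend on how ties are broken, because the diffusions have the same dynamics.

Take an undecided state $y$ and move any unabsorbed coordinate $i$. Let $\vartheta$ be the duration of the move and $y'$ the new state. We claim that
$$\mathbb EF(y',t-\vartheta)\le F(y,t).\tag{15}$$

Equality holds if $y_i=\operatorname{med}(y)$. By symmetry, suppose that $y_i<\operatorname{med}(y)$. On the same paths, compare two procedures. The first follows the median rule from $y$. The second makes the move of $i$ and then follows the median rule.

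While the first procedure's median exceeds $y_i$, it is at least $y_i'$. The two medians are then equal and are attained by a coordinate other than $i$. So the two procedures can make identical moves.

The median changes by at most one grid point per move. If it reaches $y_i$, let the first procedure move $i$. The two procedures are then in the same state and have used the same total time, and they can agree from then on. If it never reaches $y_i$, the first procedure decides earlier by $\vartheta$. This proves (15).

By (15), the process $F(\text{state},\,t-\text{elapsed time})$ is a bounded supermartingale under every grid strategy, up to its decision. So the median rule stochastically minimizes the decision time among grid strategies.

### Existence

Take grids $\mathcal G_N$ with mesh tending to zero. Let $C^N$ be the median rule on $\mathcal G_N$, with decision time $\tau^N\le\sum_i\zeta_i$. After the decision, let it run coordinate $1$.

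Fix the paths. Allocations are Lipschitz, so every subsequence has a further subsequence along which $C^N\to C$ locally uniformly and $\tau^N\to T$. Before $\tau^N$, the coordinate being run is within two mesh sizes of the median. Passing to the limit gives
$$\int_0^T|X_i^C-\operatorname{med}X^C|\,dC_i=0,\qquad C_i(T)\le\zeta_i,\qquad\operatorname{med}X^C(T)\in\{0,1\}.$$
After $\tau^C$, only absorbed coordinates can equal the median. These relations therefore force $T=\tau^C$, and $C$ runs the median.

By uniqueness, the whole sequence $(C^N,\tau^N)$ converges almost surely to a limit $(C^*,\tau^{C^*})$. The filtration is complete and right-continuous, so this limit of strategies is a strategy.

### Optimality

Let $C$ be any strategy, and let $\delta>0$. We use Mandelbaum's approximation theorem [M, Theorem 7], in the form stated in the appendix of [JWW]. It gives a strategy $\hat C$ that switches only at multiples of some fixed time step and satisfies $\hat C(t+\delta)\ge C(t)$ for all $t$. In particular, $\tau^{\hat C}\le\tau^C+\delta$.

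A grid strategy can simulate $\hat C$: whenever $\hat C$ needs an unseen part of an unabsorbed path, make the next move of that path. This strategy decides by time $\tau^C+\delta+n\Delta_N$, where $\Delta_N$ is the longest duration of a move along any of the $n$ paths. No path is constant on an interval before absorption, so $\Delta_N\to0$ almost surely.

Optimality on the grid now gives
$$\mathbb P(\tau^C\le t)\le\mathbb P(\tau^N\le t+2\delta)+\mathbb P(n\Delta_N>\delta).$$
Let $N\to\infty$ and then $\delta\to0$. We obtain $\mathbb P(\tau^C\le t)\le\mathbb P(\tau^{C^*}\le t)$, which proves Theorem 3. ∎
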